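\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\lrang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\adm}{adm}
\DeclareMathOperator{\rea}{real}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aug}{aug}
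\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Realizing modules as minus class groups]
{Realizing Galois modules as minus class groups, up to equivalence and up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greither and Kataoka introduced an equivalence relation on finite Galois modules and showed that minus class groups of CM extensions lie in certain admissible classes.
We prove that, for every finite Galois group, all admissible classes are realized.
When the Galois group of the totally real part is a $p$-group, or is cyclic or dihedral of order $2p^a$, we go further: every module in an admissible class is isomorphic to a minus $p$-class group.
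\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with a central element $j$ of order $2$.
A \emph{CM $G$-extension} is a Galois extension $L/K$, with $L$ a CM-field and $K$ totally real, together with an isomorphism $\Gal(L/K)\simeq G$ taking complex conjugation to $j$.
Let $T$ be a finite set of unramified primes such that no nontrivial root of unity in $L$ is congruent to $1$ at all primes above $T$.
The minus part $\Cl_L^{T,-}$ of the $T$-ray class group is a finite module over $\Z[G]^-=\Z[1/2][G]/(1+j)$.
We ask which modules arise in this way as $L$ and $K$ vary.

\subsection{Review of the known cases}

Greither and Kataoka \cite{GK} defined an equivalence relation $\sim$ on finite modules under which the cohomologically trivial (c.t.)\ modules become zero.
The class of $\Cl_L^{T,-}$ is determined by ramification data.
Hence the set $\cZ^{\rea}$ of classes that occur lies in an explicit monoid $\cZ^{\adm}$ of \emph{admissible} classes, which we recall in \S\ref{ss:adm}.
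For an odd prime $p$, the $p$-parts give $\cZ_p^{\rea}\subset\cZ_p^{\adm}$.

The converse has been proved for two families of groups $G=\Gamma\times\{1,j\}$.
We have $\cZ^{\rea}=\cZ^{\adm}$ if $\Gamma$ is abelian of odd order \cite[Theorem 1.2]{GK2}.
We have $\cZ_p^{\rea}=\cZ_p^{\adm}$ if $\Gamma=C_p\rtimes C_r$ with faithful action \cite[Theorem 1.2]{GK3}.

\subsection{Realizability up to equivalence}

Our first result, proved in \S\ref{sec:equiv}, removes all hypotheses on the group.
In particular $G$ need not be solvable, and $\{1,j\}$ need not be a direct factor.

\begin{thm}\label{thm:A}
For every finite group $G$ and every central element $j$ of order $2$, we have $\cZ^{\rea}=\cZ^{\adm}$.
Consequently $\cZ_p^{\rea}=\cZ_p^{\adm}$ for every odd prime $p$.
\end{thm}

\subsection{Realizability up to isomorphism}

An equivalence class contains infinitely many isomorphism classes, so it is natural to ask which of these occur.
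Fix an odd prime $p$ and put
\[
R=\Z_p[G]/(1+j),\qquad X_L=\Z_p\otimes\Cl_L^-.
\]
If $\mu_p\not\subset L$, then $X_L$ is the $p$-part of $\Cl_L^{T,-}$ for a suitable $T$.
For the following groups we show that admissibility is the only restriction on $X_L$.

\begin{thm}\label{thm:B}
Let $G=\Gamma\times\{1,j\}$, where $\Gamma$ is either
\begin{itemize}
\item[(i)] an arbitrary finite $p$-group, or
\item[(ii)] a cyclic or dihedral group of order $2p^a$.
\end{itemize}
A finite $\Z_p[\Gamma]$-module $M$ is isomorphic to $X_L$ for some CM $G$-extension $L/K$ with $\mu_p\not\subset L$ if and only if the class of $M$ is admissible.
\end{thm}

For the groups of \cite{GK3} with $r\le2$, which include $S_3$, the criterion takes a simple form.

\begin{cor}\label{cor:C}
If $\Gamma=C_p$, then every finite $\Z_p[\Gamma]$-module is isomorphic to such an $X_L$.
If $\Gamma$ is dihedral of order $2p$, then $M$ is isomorphic to such an $X_L$ if and only if $\#\hat H^0(\Gamma,M)=\#H^1(\Gamma,M)$.
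\end{cor}

We also obtain a result over a fixed base field, which may be $\Q$.
It applies to $C_p\rtimes C_r$ for all $r$.
We write $F^+$ for the maximal totally real subfield of $F$.

\begin{thm}\label{thm:D}
Let $G=P\rtimes\Delta$, where $P$ is a $p$-group, $\Delta$ is abelian of exponent dividing $p-1$, and $j\in\Delta$.
Let $F/K$ be a CM $\Delta$-extension with $F\not\subset F^+(\mu_p)$, and let $M$ be a finite c.t.\ $R$-module.
Then $F/K$ embeds in a CM $G$-extension $L/K$ with $X_L\simeq M$ if and only if $M_P\simeq X_F$ as $\Delta$-modules.
\end{thm}

We do not know whether Theorem \ref{thm:B} holds for all $G$.
Remark \ref{rem:limit} explains what is missing for $C_p\rtimes C_r$ with $r\ge3$.

\subsection{Methods and related work}

For totally real $p$-extensions, every finite module is a $p$-class group.
As noted at the end of \cite[\S2]{GK2}, this follows from Ozaki's theorem \cite{Oz} in the form given in \cite{HMR}.
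That method needs many units of infinite order, and the minus part has none.

We work instead with a presentation of $X_L$ due to Ritter and Weiss \cite{RW} (\S\ref{sec:pres}).
In \S\ref{sec:lift} we solve embedding problems in the manner of Scholz and Reichardt, adding ramification only at primes that do not split in $L/L^+$.
This controls the relations of the presentation only to first order.
We therefore build a larger extension containing a whole cube of $G$-extensions, and show that one vertex of the cube has exactly the desired relations.
This step is inspired by Shafarevich's shrinking method \cite[\S9.6]{NSW}, and by the use of cubes of fields by Smith \cite{Sm} and Koymans--Pagano \cite{KP} for cyclic extensions of prime degree.
The resulting Theorem \ref{thm:lift} gives Theorem \ref{thm:D} at once.
In \S\ref{sec:iso} we combine it with genus theory, in the spirit of Yahagi \cite{Ya}, to prove Theorem \ref{thm:B}.

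\section{Algebraic preliminaries}

\subsection{Admissible classes}\label{ss:adm}

We recall what we need from \cite[\S\S2--3]{GK3}.
For a finite module $M$, the shift $\omega^1(M)$ is the class of the kernel of a surjection onto $M$ from a finite c.t.\ module.
Similarly $\Phi(M)$ is the kernel of a surjection from a projective lattice, taken up to projective summands.
The map $\omega^1$ is bijective on classes, $\Phi$ is injective on classes, and $\Phi\omega^1=\Omega\Phi$, where $\Omega$ is the Heller operator.

Let $I\triangleleft D\subset G$, with $D/I$ generated by $\varphi$.
Write $\fI_D$ for the augmentation ideal of $\Z[D]$, and put
\begin{align*}
A_{I,D}&=\Z[G]\otimes_{\Z[D]}\Z[D/I]/(1-\varphi^{-1}+\#I),\\
W_{I,D}&=\{(x,y)\in\fI_D\oplus\Z[D/I] : \bar x=(1-\varphi^{-1})y\}.
\end{align*}
The class of $A_{I,D}$ does not depend on $\varphi$ \cite[Proposition 3.7]{GK3}.
We write ${}_pA^-_{I,D}$ for the $p$-part of its minus part, and use the following facts.
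\begin{itemize}
\item[(F1)] For a CM $G$-extension, $\Cl_L^{T,-}\sim\bigoplus_v\omega^1(A^-_{I_v,D_v})$. Here $v$ runs over the ramified finite primes, with inertia and decomposition groups $I_v\subset D_v$.
\item[(F2)] The lattice $R\otimes_{\Z[D]}W_{I,D}$ embeds in $R$ with cokernel ${}_pA_{I,D}^-$.
\item[(F3)] If $p\nmid\#I$ or $j\in D$, then ${}_pA^-_{I,D}$ is c.t.
\end{itemize}
Facts (F1) and (F2) come from \cite[Theorem 3.4]{GK3} and its proof, where $G$ is arbitrary.
Fact (F3) is shown in the proof of \cite[Lemma 3.12]{GK3}, which does not use a splitting of $G$.

The monoid $\cZ^{\adm}$ is generated by the classes $\omega^1(A^-_{I,D})$, where $D$ and $I$ are the Galois group and the inertia group of an extension of $\ell$-adic fields, for some $\ell$.
Taking $p$-parts defines $\cZ_p^{\adm}$.

\begin{lem}\label{lem:pres}
Let $M$ be a finite $R$-module with $M\sim\bigoplus_i\omega^1({}_pA^-_{I_i,D_i})$, and put $W'=\bigoplus_iR\otimes_{\Z[D_i]}W_{I_i,D_i}$.
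Then for some $s$ there is a surjection $W'\oplus R^s\to M$ with projective kernel.
\end{lem}

\begin{proof}
By (F2), the lattices $\Phi(M)$ and $\Omega(W')$ agree up to projective summands.
So there are a lattice $\Lambda$ and exact sequences
\[
0\to\Lambda\to R^s\to M\to0,\qquad 0\to\Lambda\to\Pi\to W'\to0
\]
with $\Pi$ projective.
The pushout of $R^s\leftarrow\Lambda\to\Pi$ is an extension of $M$ by $\Pi$.
It is also an extension of $W'$ by $R^s$, and this one splits because $\Ext^1_R(W',R)=0$ for a lattice $W'$.
\end{proof}

\subsection{Polynomial maps on a cube}

Let $Y=Y^1\supset Y^2\supset\cdots$ be a finite abelian group with a filtration that ends in $0$.
For each $d$ with $Y^d\ne0$, fix a finite family of generators of $Y^d$.
Given $m\ge1$, attach to each member $w$ of the $d$-th family $m$ sets of cardinality $d$, called \emph{blocks}, and put $w_U=w$ for each of these blocks $U$.
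Let $\cJ$ be the disjoint union of all blocks.
For $\epsilon\in\{0,1\}^{\cJ}$ and $E\subset\cJ$, put $\epsilon^E=\prod_{i\in E}\epsilon_i$.

\begin{lem}\label{lem:cube}
If $m$ is large enough, then every map $\Psi:\{0,1\}^{\cJ}\to Y$ of the form
\[
\Psi(\epsilon)=\sum_{U\text{ a block}}\epsilon^Uw_U+\sum_{E\subset\cJ}\epsilon^Ey_E,\qquad y_E\in Y^{\#E+1},
\]
is surjective.
\end{lem}

\begin{proof}
We use the estimate of Babai, Nisan and Szegedy \cite{BNS} for generalized inner products.
Let $\lambda$ be a nontrivial character of $Y$, and let $d$ be maximal with $\lambda(Y^d)\neq1$.
Choose $w$ in the $d$-th family with $\zeta=\lambda(w)\ne1$.
Write $\epsilon_{l,k}$ ($1\le l\le m$, $1\le k\le d$) for the variables in its $m$ blocks, and fix all other variables.

The character $\lambda$ kills $y_E$ for $\#E\ge d$, and it kills $w_U$ for $\#U>d$.
So $\lambda(\Psi(\epsilon))$ is the product of $\zeta^{\sum_l\prod_k\epsilon_{l,k}}$ and of functions of modulus one, each depending on fewer than $d$ variables.
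Each of these functions is independent of the column $(\epsilon_{l,k})_l$ for some $k$.
Applying the Cauchy--Schwarz inequality once for each column removes them all, and gives for the mean value
\[
\bigl|\mathbb E_\epsilon\,\lambda(\Psi(\epsilon))\bigr|^{2^d}
\le\mathbb E_{\epsilon,\epsilon'}\,\zeta^{\sum_l\prod_k(\epsilon_{l,k}-\epsilon'_{l,k})}
=\bigl(1-2^{-d}(1-\operatorname{Re}\zeta)\bigr)^m.
\]
Now average over the fixed variables.
For large $m$, independently of the $y_E$, the mean of $\lambda\circ\Psi$ has modulus less than $1/\#Y$ for every $\lambda\ne1$.
By Fourier inversion, every fiber of $\Psi$ is nonempty.
\end{proof}

\section{Realizability for arbitrary groups}\label{sec:equiv}

We write $\cG_K$ for the absolute Galois group of $K$, and $\cI_v\subset\cG_v$ for the inertia and decomposition groups at $v$.
All homomorphisms and cocycles on profinite groups are continuous.
For $K$ totally real, a \emph{CM homomorphism} is a surjection $\rho:\cG_K\to G$ sending all complex conjugations to $j$.
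It amounts to a CM $G$-extension $L/K$.

Finitely many local conditions can always be met over some base field; see Calegari \cite[Proposition 3.2]{Cal}.
Step 1 below is an elementary proof of the case we need.
The point of the theorem is its control of all remaining primes.

\begin{thm}\label{thm:local}
For $1\le i\le n$, let $k_i$ be a finite extension of some $\Q_{\ell_i}$, and let $\rho_i:\cG_{k_i}\to G$ be a homomorphism.
Then there are a totally real field $K$, a CM homomorphism $\rho:\cG_K\to G$, and distinct primes $v_1,\dots,v_n$ of $K$ such that the following hold.
\begin{itemize}
\item[(1)] $K_{v_i}\simeq k_i$, and $\rho|_{\cG_{v_i}}$ is conjugate to $\rho_i$.
\item[(2)] For every other finite prime $v$, either $j\in\rho(\cG_v)$ or $\rho(\cI_v)$ is a $2$-group.
\end{itemize}
\end{thm}

\begin{proof}
We add unramified $\rho_i$ to the list, so that their images meet every conjugacy class of $G$.
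A proper subgroup misses some conjugacy class, so any $\rho$ satisfying (1) is now surjective.

We use a standard consequence of weak approximation and Krasner's lemma: given \'etale algebras of the same degree $m$ over finitely many completions of a number field, there is a field extension of degree $m$ inducing all of them.

\emph{Step 1.}
Choose a totally real field $k$ having distinct primes $u_i$ with completions $k_i$ \cite[Proposition 5.7]{GK3}.
Let $G$ act on itself by left translation, and let $\cB\supset G$ be the group of all permutations of $G$ that commute with $j$.
Conjugacy classes of homomorphisms from an absolute Galois group to $\cB$ classify pairs consisting of an \'etale algebra of degree $\#G/2$ and a quadratic \'etale algebra over it.
By approximation, applied twice, we can therefore prescribe a homomorphism $\cG_k\to\cB$ up to conjugacy at finitely many places.
We prescribe $\rho_i$ at $u_i$, the value $j$ at each real place, and Frobenius elements in all conjugacy classes of $\cB$ at further primes.

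The resulting homomorphism is surjective.
The preimage of $G$ fixes a field $K_1$, which is totally real because $j$ is central in $\cB$ and lies in $G$.
By surjectivity, the homomorphism equals $\rho_i$ on some decomposition group above $u_i$, and this group lies in $\cG_{K_1}$.
We obtain a CM homomorphism $\rho':\cG_{K_1}\to G$ and primes $v_i'$ satisfying (1).

\emph{Step 2.}
Write $\#G=2^ab$ with $b$ odd.
Let $K_2/K_1$ be the extension of degree $b$ fixed by a Sylow $2$-subgroup of $G$.
Choose $m$ with $2^a\mid m$ and $m\equiv1\bmod b$.
Take $K/K_1$ of degree $m$ which
\begin{itemize}
\item splits at the real places,
\item induces $k_i\times(K_2\otimes_{K_1}k_i)^{(m-1)/b}$ at $v_i'$, and
\item induces a product of unramified extensions of degree $2^a$ at every other finite prime ramified in $\rho'$.
\end{itemize}
Let $\rho''=\rho'|_{\cG_K}$, and let $v_i$ correspond to the first factor $k_i$.
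Then (1) holds for $\rho''$.
At the other primes above $v_i'$, the decomposition group is a $2$-group.
Let $\Sigma$ be the set of primes of $K$ above those in the third item.
At $v\in\Sigma$, the extension cut out by $\rho''$ has odd residue degree.
All remaining finite primes are unramified.

\emph{Step 3.}
Let $\Sigma_0$ be the set of $v\in\Sigma$ with $j\notin\rho''(\cG_v)$.
Choose a character $\eta:\cG_K\to\{1,j\}$ that is unramified and nontrivial at $\Sigma_0$, and trivial at the real places, at the $v_i$, and at $\Sigma\setminus\Sigma_0$.
Put $\rho=\rho''\eta$.
Then $\rho$ is a CM homomorphism satisfying (1).
For $v\in\Sigma_0$, the character $\eta$ is nontrivial on $\cG_v\cap\Ker\rho''$, because the residue degree is odd.
Hence $j\in\rho(\cG_v)$ for all $v\in\Sigma$.
At the other primes $v\ne v_i$, the group $\rho(\cI_v)$ lies in the $2$-group $\rho''(\cI_v)\{1,j\}$.
\end{proof}

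\begin{proof}[Proof of Theorem \ref{thm:A}]
An admissible class has the form $\bigoplus_i\omega^1(A^-_{I_i,D_i})$, where $D_i$ and $I_i$ are the image and the inertia image of a local homomorphism $\rho_i$.
Apply Theorem \ref{thm:local}.
For $v\ne v_1,\dots,v_n$, the module $A^-_{I_v,D_v}$ is c.t., by (F3) for all odd $p$.
The same holds for any $v_i$ that is unramified.
So (F1) shows that $\Cl_L^{T,-}$ lies in the given class.
\end{proof}

\section{A presentation of the class group}\label{sec:pres}

From now on $p$ is a fixed odd prime.
This section puts the construction of \cite{RW} in a form suited to embedding problems.

\subsection{The local modules}

For an extension $E$ of a finite group $D$ by an abelian group $Y$, put $t(E)=\Z[D]\otimes_{\Z[E]}\fI_E$.
This module represents the $1$-cocycles of $E$ with values in $D$-modules, and it is an extension of $\fI_D$ by $Y$.
For a submodule $Y'\subset Y$ we have $t(E/Y')=t(E)/Y'$.
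If $E$ is the Weil group of a finite Galois extension of local fields or of number fields, then $t(E)$ is c.t.\ by Tate's theorem (see \cite[\S3.1]{NSW}).

Let $S$ be a finite set of finite primes of a totally real field $K$.
For each $v\in S$, fix an open subgroup $\cN_v$ of $\cI_v$ that is normal in $\cG_v$, and put $\cD_v=\cG_v/\cN_v$.
Let $\rho_v:\cD_v\to G$ be a homomorphism.
It cuts out an extension $L_w/K_v$, with groups $I_v\subset D_v$ and Weil group $E_v$.
Let $U_w'$ be the image of $\cN_v$ in the unit group $U_w$ of $L_w$.
We put
\[
W_v=R\otimes_{\Z[D_v]}t(E_v/U'_w),\qquad W=\bigoplus_{v\in S}W_v.
\]
For a finite $R$-module $M$, the homomorphisms $W_v\to M$ are the cocycles $\cD_v\to M$.
Hence the formation of $W$ commutes with base change along homomorphisms $G\to G'$ that respect $j$.

By \cite{GW} we have $t(E_v/U_w)\simeq W_{I_v,D_v}$.
Explicitly, $E_v/U_w$ is the fiber product $D_v\times_{D_v/I_v}\Z$, and the isomorphism comes from the cocycle $(g,a)\mapsto(g-1,(\varphi^a-1)/(1-\varphi^{-1}))$.
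So the torsion submodule of $W_v$ is $Z_v=R\otimes_{\Z[D_v]}U_w/U_w'$, and $W_v/Z_v=R\otimes_{\Z[D_v]}W_{I_v,D_v}$.
By (F2), $\Q\otimes W_v$ is free of rank one over $\Q\otimes R$.
If $\cN_v=\cI_v$, then $W_v\simeq R$, by evaluation of cocycles at Frobenius.

\subsection{The global module}

A \emph{marking} is a choice of a complex conjugation $\bj\in\cG_K$ and of embeddings $\cG_v\subset\cG_K$ for $v\in S$.

\begin{defn}
A CM homomorphism $\rho:\cG_K\to G$ with field $L$ is \emph{adapted} if
\begin{itemize}
\item $\mu_p\not\subset L$,
\item $\rho(\cN_v)=1$ for $v\in S$, and
\item for every finite prime $q\notin S$, either $p\nmid\#\rho(\cI_q)$ or $j\in\rho(\cG_q)$.
\end{itemize}
\end{defn}

Let $\rho$ be adapted, and form $W$ from $\rho_v=\rho|_{\cG_v}$.
For $q\notin S$ put $\cN_q=\cI_q\cap\Ker\rho$.
If $j\in\rho(\cG_q)$, then a lift of $j$ is central in $\cG_q/\cN_q\subset G\times\hat\Z$, and it acts on every $R$-module as $-1$.
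Hence
\begin{equation}\label{eq:van}
H^1(\cG_q/\cN_q,M)=0\quad\text{if }j\in\rho(\cG_q).
\end{equation}

Let $H/L$ be the largest abelian $p$-extension, Galois over $K$, such that $j$ acts on $\Gal(H/L)$ as $-1$ and $\cN_v$ acts trivially on $H$ for all finite $v$.
Put $X(\rho)=\Gal(H/L)$, a finite module.
The centralizer of $\bj$ is a complement to $X(\rho)$, so $\Gal(H/K)=X(\rho)\rtimes G$.
The first coordinate is a cocycle $\cG_K\to X(\rho)$.
It is universal among the cocycles with values in finite $R$-modules that vanish at $\bj$ and on all $\cN_v$.
Its restrictions to the groups $\cG_v$ define a \emph{canonical map}
\[
W\to X(\rho).
\]
We denote its kernel by $V(\rho)$.
Conjugating $\cG_v$ by elements of $\cG_L$ changes the local cocycle by arbitrary coboundaries.

\begin{prop}\label{prop:RW}
Let $\rho$ be adapted.
\begin{itemize}
\item[(1)] The torsion submodule $Z$ of $W$ injects into $X(\rho)$, and $X(\rho)/Z=X_L$.
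\item[(2)] If the canonical map is surjective, then $V(\rho)$ is free of rank $\#S$ over $R$.
\item[(3)] Let $Q$ be a normal $p$-subgroup of $G$, and put $\rho'=\rho\bmod Q$.
Then $X(\rho)_Q=X(\rho')$, compatibly with the canonical maps.
If the canonical map of $\rho'$ is surjective, then so is that of $\rho$, and $V(\rho)_Q\simeq V(\rho')$.
In particular, bases of $V(\rho')$ lift to bases of $V(\rho)$.
\end{itemize}
\end{prop}

\begin{proof}
Write $R\otimes-$ for the exact functor $R\otimes_{\Z[G]}-$.
Let $U'=U'_S\times U^S$ be the following group of id\`eles of $L$.
The factor $U'_S$ is the product of the conjugates of the groups $U'_w$ above $S$.
The factor $U^S$ is the product of the archimedean components and of the unit groups outside $S$.
By class field theory $X(\rho)=R\otimes(C_L/U')$, where $C_L$ is the id\`ele class group.
Since $\mu_p\not\subset L$, we have $R\otimes\cO_L^\times=0$.
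This gives (1).

(2) Let $E$ be the Weil group of $L/K$.
The maps $E_v\to E$ given by the marking \cite[\S1.6]{Ta} induce a diagram with exact rows
\[
\begin{CD}
0@>>>R\otimes U'_S@>>>\bigoplus_{v\in S}R\otimes_{\Z[D_v]}t(E_v)@>>>W@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>R\otimes U'@>>>R\otimes t(E)@>>>X(\rho)\oplus R@>>>0.
\end{CD}
\]
Here $R\otimes t(E/U')$ is an extension of $R\otimes\fI_G=R$ by $X(\rho)$, split by the universal cocycle.
Both middle terms are c.t.

For $q\notin S$, the module $R\otimes_{\Z[D_q]}U_w$ is the kernel of the surjection from $R\otimes_{\Z[D_q]}t(E_q)$ to $R\otimes_{\Z[D_q]}W_{I_q,D_q}$.
It is therefore c.t., by (F2) and (F3).
The archimedean components are induced from a group of order $2$.
Tate cohomology commutes with products and is killed by $\#G$, so $R\otimes U^S$ is c.t.

It follows that $W\to X(\rho)$ induces isomorphisms on the Tate cohomology of all subgroups of $G$.
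So $V(\rho)$ is c.t.
It is torsion-free by (1), hence projective.
A projective $\Z_p[G]$-lattice is determined by its character \cite[\S16.1]{Se}, so $V(\rho)$ is free of rank $\#S$.

(3) We compare the universal properties on modules over $G/Q$.
Only the groups $\cN_q$ with $q\notin S$ can differ for $\rho$ and $\rho'$.
They agree if $p\nmid\#\rho(\cI_q)$.
If $j\in\rho(\cG_q)$, then by \eqref{eq:van} both conditions say that the cocycle is a coboundary on $\cG_q$.
Thus $X(\rho)_Q=X(\rho')$.
The surjectivity follows from Nakayama's lemma.
By right exactness $V(\rho)_Q\to V(\rho')$ is surjective, and by (2) it is bijective.
\end{proof}

\section{The lifting theorem}\label{sec:lift}

In this section $\Delta$ is abelian of exponent dividing $p-1$, with $j\in\Delta$.
We fix a CM homomorphism $\bar\rho:\cG_K\to\Delta$ whose field $F$ satisfies $F\not\subset F^+(\mu_p)$.
We also fix $S$ and the groups $\cD_v$, with $\bar\rho(\cN_v)=1$.
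Then $\bar\rho$ is adapted.
We write $\bar R$ and $\bar W$ for its ring and its module.

All finite groups in this section are semidirect products of a $p$-group by $\Delta$.
Their chief factors inside the $p$-group have order $p$, and all involutions lifting $j$ are conjugate.
For a normal subgroup $Q$, we write $\fI(Q)$ for the two-sided ideal generated by the elements $g-1$ with $g\in Q$.

\subsection{Embedding problems}

\begin{defn}
Let $n\ge1$.
A surjection $f:\cG_K\to\cE$ lifting $\bar\rho$ is \emph{$n$-good} if each finite prime $q\notin S$ satisfies one of the following.
\begin{itemize}
\item[(a)] $p\nmid\#f(\cI_q)$.
\item[(b)] $\bar\rho(\cG_q)=\{1,j\}$, and $f|_{\cG_q}$ factors through a surjection $\cG_q\to\Z/2p^n\Z$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:emb}
Let $\cE=\cE'/\cA$, where $\cA$ is an elementary abelian normal $p$-subgroup.
Assume that the centralizer $\cA^j$ of $j$ in $\cA$ has order $p$, that its conjugates generate $\cA$, and that $p^n$ kills the $p$-elements of $\cE'$.
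Let $f:\cG_K\to\cE$ be $n$-good with $f(\bj)=j$.
For $v\in S$, let $f_v':\cG_v\to\cE'$ lift $f|_{\cG_v}$.
Then, after conjugating the marking by elements of $\Ker f$, there is an $n$-good lift $f':\cG_K\to\cE'$ with $f'(\bj)=j$ and $f'|_{\cG_v}=f'_v$ for $v\in S$.
\end{lem}

\begin{proof}
Let $L_f$ be the field cut out by $f$, and put $L_f'=L_f(\mu_{p^n})$.
Since $L_f/F$ is a $p$-extension, $\mu_p\not\subset L_f$.
Some element of $\cG_K$ acts as $j$ on $F$ and trivially on $\mu_p$.
Raising it to a large $p$-power and conjugating, we get $\sigma\in\cG_K$ with $f(\sigma)=j$ that fixes $\mu_{p^n}$.

Let $\Sigma\supset S$ be a finite set of finite primes that contains the primes above $2p$, the primes ramified in $f$, and a prime $q_0\notin S$ that splits completely in $L_f$.
For $q\in\Sigma\setminus S$ we choose a local lift $f'_q$ satisfying (a) or (b).
In case (a) this is possible because $\cG_q/(\cI_q\cap\Ker f)$ has Sylow $p$-subgroup $\Z_p$.
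In case (b) we lift the image of a generator of $\Z/2p^n\Z$; any lift has order dividing $2p^n$.
At $q_0$ we take the lift to be unramified with image $\cA^j$.

Put $\cA^*=\Hom(\cA,\mu_p)$, and let $\cG_{K,\Sigma}$ be the Galois group of the maximal extension unramified outside $\Sigma$ and the infinite places.
Let $\cP$ be the set of primes outside $\Sigma$ whose Frobenius in $L_f'$ is conjugate to $\sigma$.
We claim that a class $y\in H^1(\cG_{K,\Sigma},\cA^*)$ vanishes if it is locally trivial at all primes of $\cP$.

Indeed, by Chebotarev's theorem we have $y(\gamma\sigma)\in(\sigma-1)\cA^*$ for all $\gamma\in\cG_{L'_f}$.
So $y(\cG_{L_f'})\subset(\sigma-1)\cA^*$, and this group annihilates $\cA^j$.
Now $y(\cG_{L'_f})$ is a $\cG_K$-submodule, so it annihilates all conjugates of $\cA^j$, and it is zero.
Thus $y$ comes from $H^1(\Gal(L_f'/K),\cA^*)$.
This group vanishes, because the central subgroup $\Gal(L'_f/L_f)$ contains an element acting as a scalar different from $1$.
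The claim is proved.

As $H^1(\cG_{K,\Sigma},\cA^*)$ is finite, the claim holds with a finite subset $\cP_0$ in place of $\cP$.
Put $\Sigma'=\Sigma\cup\cP_0$.
Then a class in $H^1(\cG_{K,\Sigma'},\cA^*)$ that is locally trivial at $\cP_0$ is zero.
By Poitou--Tate duality \cite[(8.6.7), (8.6.10)]{NSW}, the first of the maps
\[
H^2(\cG_{K,\Sigma'},\cA)\to\bigoplus_{v\in\Sigma'}H^2(\cG_v,\cA),\qquad
H^1(\cG_{K,\Sigma'},\cA)\to\bigoplus_{v\in\Sigma}H^1(\cG_v,\cA)
\]
is injective and the second is surjective.
The map $f$ lifts locally at $\Sigma$, and also at $\cP_0$, where it is unramified.
So it has a lift $f'$ on $\cG_{K,\Sigma'}$.
After twisting by a cocycle, $f'|_{\cG_v}$ is $\cA$-conjugate to $f'_v$ for all $v\in\Sigma$.
The condition at $q_0$ makes $f'$ surjective.
We can therefore conjugate the marking by elements of $\Ker f$ to obtain the required equalities.

It remains to check (b) for $q\in\cP_0$.
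The norm of $q$ is $1$ modulo $p^n$, and $f'(\cI_q)\subset\cA$.
So $f'(\cG_q)$ is abelian.
Up to conjugacy it lies in $\cA\rtimes\{1,j\}$ and contains $j$, hence it lies in the cyclic group $\cA^j\times\{1,j\}$.
Since $\cG_q^{\rm ab}\otimes\Z/2p^n\Z\simeq(\Z/2p^n\Z)^2$, condition (b) holds.
\end{proof}

In the rest of this section $G=P\rtimes\Delta$ with $P$ a $p$-group and $j$ central.
We are given lifts $\rho_v:\cD_v\to G$ of $\bar\rho|_{\cG_v}$ for $v\in S$, and $W$ is the associated module.

\begin{prop}\label{prop:first}
Let $P\supset Q=Q_0\supset\dots\supset Q_l=1$ be normal subgroups of $G$ with $(Q_i:Q_{i+1})=p$.
Let $\rho':\cG_K\to G/Q$ be $n$-good, with $\rho'|_{\cG_v}=\rho_v\bmod Q$ for $v\in S$.
Let $\beta:W\to N$ be a surjection onto a finite $R$-module.
Assume the following.
\begin{itemize}
\item $\fI(Q_i)^2N\subset\fI(Q_{i+1})N$ for $0\le i<l$.
\item The map $W_Q\to N_Q$ factors through the canonical map to $X(\rho')$.
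\item $p^n$ kills the $p$-elements of $N\rtimes G$.
\end{itemize}
Then, after conjugating the marking by elements of $\Ker(\cG_K\to N_Q\rtimes G/Q)$, there is an $n$-good lift $\rho:\cG_K\to G$ of $\rho'$ such that $\rho|_{\cG_v}=\rho_v$ for $v\in S$ and $\beta$ factors through $W\to X(\rho)$.
\end{prop}

\begin{proof}
Put $\cE_i=N_{Q_i}\rtimes G/Q_i$.
The second assumption gives a surjection $f_0:\cG_K\to\cE_0$ with $f_0(\bj)=j$.
It is $n$-good.
Indeed, in case (a) the inertia groups of $f_0$ and $\rho'$ are isomorphic, and in case (b) the restrictions of $f_0$ and $\rho'$ to $\cG_q$ are conjugate by \eqref{eq:van}.

Put $N'=N_{Q_{i+1}}$ and $C=Q_i/Q_{i+1}$.
Since $\fI(C)^2N'=0$, the kernel of $\cE_{i+1}\to\cE_i$ is the elementary abelian group $\cA=\fI(C)N'\times C$.
We have $\cA^j=C$.
The conjugates of $C$ generate $\cA$, because $[N',C]=\fI(C)N'$.

The map $\beta$ and the $\rho_v$ define homomorphisms $\cD_v\to N\rtimes G$ lifting $f_0|_{\cG_v}$.
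Applying Lemma \ref{lem:emb} $l$ times, we get an $n$-good homomorphism $f=(c,\rho):\cG_K\to N\rtimes G$ with these restrictions and with $c(\bj)=0$.
For $q\notin S$ we have $f(\cI_q)\cap N=0$.
This is clear in case (a).
In case (b) it holds because $f(\cG_q)$ is abelian and contains an element acting on $N$ as $-1$.
So $c$ is induced by a homomorphism $X(\rho)\to N$, as required.
\end{proof}

\subsection{Prescribing the whole module}

We now remove the first assumption of Proposition \ref{prop:first}.

\begin{thm}\label{thm:lift}
Assume that the canonical map $\bar W\to X(\bar\rho)$ is surjective.
Let $\beta:W\to M$ be a homomorphism to a finite $R$-module.
Assume that some isomorphism $M_P\simeq X(\bar\rho)$ identifies $\beta_P$ with the canonical map.
Then, after a change of marking that does not affect $\bar W\to X(\bar\rho)$, there is an adapted CM homomorphism $\rho:\cG_K\to G$ lifting $\bar\rho$ such that the following hold.
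\begin{itemize}
\item[(1)] $\rho|_{\cG_v}=\rho_v$ for $v\in S$, and the field $L$ of $\rho$ satisfies $L\not\subset L^+(\mu_p)$.
\item[(2)] $\beta$ factors as $W\to X(\rho)\twoheadrightarrow M$.
\item[(3)] If $\Ker\beta$ is projective, then $X(\rho)\to M$ is an isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
By Nakayama's lemma $\beta$ is surjective, so $\Ker\beta$ maps onto $V(\bar\rho)$.
Put $h=\#S$.
Choose a basis $\bar r\in\bar W^h$ of $V(\bar\rho)$ and a lift $r\in(\Ker\beta)^h$.
Choose $e\ge1$ with $p^{e-1}M=0$, and put $p^n=p^e\#P$.

\emph{Step 1: a first lift.}
Apply Proposition \ref{prop:first} with $Q=P$ and $N=X(\bar\rho)$.
We get an $n$-good lift $\rho_0:\cG_K\to G$ with the given restrictions $\rho_v$.
Let $r_0$ be a basis of $V(\rho_0)$ lifting $\bar r$.
Then $r-r_0\in\fI(P)W^h$.

\emph{Step 2: the cube.}
For $d\ge1$, let $Y^d$ be the image of $\fI(P)^dW^h$ in $(W/p^eW)^h$.
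It vanishes for large $d$.
It is generated by finitely many elements $(g_1-1)\cdots(g_d-1)x$ with $g_k\in P$ and $x\in W^h$.
Take $m$ and $\cJ$ as in Lemma \ref{lem:cube}, and order each block.
We obtain elements $g_i\in P$ for $i\in\cJ$, and $x_U\in W^h$ for each block $U$, such that $w_U=\prod_{i\in U}(g_i-1)\,x_U$.

Let $\wtil G$ be the group of maps $\{0,1\}^{\cJ}\to G$ generated by the constant maps, which we identify with $G$, and by the maps
\[
z_i:\epsilon\mapsto g_i^{\epsilon_i}\qquad(i\in\cJ).
\]
It is again a semidirect product of a $p$-group by $\Delta$, with $j$ central.
Its $p$-elements are killed by $\#P$.
Evaluation at $\epsilon$ is a retraction $\phi_\epsilon:\wtil G\to G$ whose kernel is a $p$-group.
The kernel $Q$ of $\phi_0$ is the normal closure of the $z_i$.

Let $\wtil R$ and $\wtil W=\wtil R\otimes_RW$ be the ring and the module attached to the maps $\rho_v:\cD_v\to G\subset\wtil G$.
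Let $\mathfrak a_i\subset\wtil R$ be the two-sided ideal generated by $z_i-1$.
Put
\[
\mathfrak b=\sum_{i\in\cJ}\mathfrak a_i^2,\qquad
\wtil r=r_0+\sum_U\prod_{i\in U}(z_i-1)\,x_U\in\wtil W^h.
\]
Let $N$ be the quotient of $\wtil W/(\mathfrak b+p^e\wtil R)\wtil W$ by the submodule generated by the entries of $\wtil r$.
Then $N_Q=X(\rho_0)/p^e$.

\emph{Step 3: a lift to the cube.}
Number the set $\cJ$, and let $Q^{(i)}$ be the normal closure of the $z_k$ with $k\ge i$.
Refine this chain to a chain of normal subgroups of $\wtil G$ with quotients of order $p$.
For normal subgroups $Q^{(i)}\supset Q'\supset Q''\supset Q^{(i+1)}$ we have $\fI(Q')\subset\mathfrak a_i+\fI(Q'')$.
Hence $\fI(Q')^2\subset\mathfrak b+\fI(Q'')$.

So Proposition \ref{prop:first} applies to $\wtil G$, $\rho_0$ and $N$.
It gives an $n$-good lift $\wtil\rho:\cG_K\to\wtil G$ with $V(\wtil\rho)\subset\Ker(\wtil W\to N)$.
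The map $\bar W\to X(\bar\rho)$ is unchanged, because $X(\bar\rho)$ is a quotient of $N_Q$.

Let $r'$ be a basis of $V(\wtil\rho)$ lifting $\bar r$.
Then $r'\equiv u\wtil r$ modulo $(\mathfrak b+p^e\wtil R)\wtil W^h$ for some matrix $u\in M_h(\wtil R)$.
In $\bar W^h$ this reads $\bar r\equiv\bar u\bar r\bmod p^e\bar W^h$.
Since $p^e\bar W\subset pV(\bar\rho)$, we get $\bar u\equiv1\bmod p$.
The kernel of $\wtil R\to\bar R/p$ lies in the radical, so $u$ is invertible.
Replacing $r'$ by $u^{-1}r'$, we have a basis of $V(\wtil\rho)$ with
\begin{equation}\label{eq:basis}
r'\equiv\wtil r\mod(\mathfrak b+p^e\wtil R)\wtil W^h.
\end{equation}

\emph{Step 4: choosing a vertex.}
Each $\phi_\epsilon\circ\wtil\rho$ is an adapted CM homomorphism with the given restrictions $\rho_v$.
By Proposition \ref{prop:RW}(3), $\phi_\epsilon(r')$ is a basis of $V(\phi_\epsilon\circ\wtil\rho)$.

We have $\phi_\epsilon(z_i-1)=\epsilon_i(g_i-1)$.
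The ideal $\mathfrak b$ is spanned over $\Z_p$ by products of elements of $G$ and factors $z_i-1$ in which some index $i$ occurs at least twice.
If $E$ is the set of indices in such a product, then $\phi_\epsilon$ sends it to $\epsilon^E$ times a fixed element of $\fI(P)^{\#E+1}$.
By \eqref{eq:basis}, the map
\[
\Psi(\epsilon)=\phi_\epsilon(r')-r_0\bmod p^e
\]
therefore has the form required in Lemma \ref{lem:cube}.
So we can choose $\epsilon$ with $\phi_\epsilon(r')\equiv r\bmod p^eW^h$.
Put $\rho=\phi_\epsilon\circ\wtil\rho$.

The element $\sigma$ in the proof of Lemma \ref{lem:emb} shows that $L\not\subset L^+(\mu_p)$.
Since $p^eW\subset\Ker\beta$, we have $V(\rho)\subset\Ker\beta$, which proves (2).
If $\Ker\beta$ is projective, then it has the same character as $R^h$, so it is free of rank $h$.
The surjection $(\Ker\beta)_P\to V(\bar\rho)$ is then bijective.
As $V(\rho)$ also maps onto $V(\bar\rho)$, Nakayama's lemma gives $V(\rho)=\Ker\beta$.
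\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose that $M_P\simeq X_F$.
Let $S$ be a set of primes that split completely in $F$ and such that the primes above them generate $X_F$.
Take $\cN_v=\cI_v$ and $\rho_v=1$.
Then $W$ is free, so the canonical map lifts to a map $\beta:W\to M$.
It is surjective, and its kernel is projective because $M$ is c.t.
Theorem \ref{thm:lift} gives $X_L=X(\rho)\simeq M$.

Conversely, suppose that $X_L$ is c.t.; note that $\mu_p\not\subset L$.
Let $S$ contain the ramified primes and generate $X_L$, and take $\cN_v=\cI_v\cap\Ker\rho$.
By Proposition \ref{prop:RW}(2), the lattice $W$ is c.t., hence projective.
So $\bar W=W_P$ is torsion-free.
By Proposition \ref{prop:RW}(1) and (3), we get $(X_L)_P=X(\bar\rho)=X_F$.
\end{proof}

\section{Realizability up to isomorphism}\label{sec:iso}

We now take $G=P\rtimes\Delta$ as in Theorem \ref{thm:B}, where $P$ is the Sylow $p$-subgroup.
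Thus $\Delta=\{1,j\}$ in case (i), and $\Delta\simeq C_2\times\{1,j\}$ in case (ii).
The ring $\bar R$ is a product of copies of $\Z_p$, indexed by the characters $\psi$ of $\Delta$ with $\psi(j)=-1$.

\subsection{Construction of the base field}

Theorem \ref{thm:lift} requires a base field over which $M_P$ is already realized.
The next proposition provides one.

\begin{prop}\label{prop:base}
Let $\bar\rho_0:\cG_{K_0}\to\Delta$ be a CM homomorphism.
Assume that its field $F_0$ is unramified over $\Q$ at $p$ and that $X_{F_0}=0$.
Let $S_0$ and $\cD_v$ $(v\in S_0)$ be local data for $\bar\rho_0$, with module $\bar W$.
Let $\bar\beta:\bar W\to M_0$ be a homomorphism to a finite $\bar R$-module that is injective on the torsion submodule $Z$.

Then there are a totally real field $K\supset K_0$ and primes $v'\mid v$ with $K_{v'}=K_{0,v}$ for $v\in S_0$, with the following properties.
The restriction $\bar\rho=\bar\rho_0|_{\cG_K}$ is a CM homomorphism whose field $F$ satisfies $F\not\subset F^+(\mu_p)$.
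For the local data $\cD_{v'}=\cD_v$ and a suitable marking, some isomorphism $X(\bar\rho)\simeq M_0$ identifies the canonical map with $\bar\beta$.
\end{prop}

\begin{proof}
Regard $Z$ as a submodule of $M_0$.
Write $B=M_0/Z=\bigoplus_kB_k$, where $B_k$ is cyclic of order $p^{n_k}$ and $\Delta$ acts on it by a character $\psi_k$.
Let $e_k\in M_0$ be a $\psi_k$-eigenvector lifting a generator $\bar e_k$ of $B_k$.
Put $z_k=p^{n_k}e_k\in Z$, and let $\delta_k$ generate $\Ker\psi_k$.

By Proposition \ref{prop:RW}(1), we have $X(\bar\rho_0)=Z$.
Let $H/K_0$ be the corresponding extension, with group $Z\rtimes\Delta$.
Its largest abelian subextension is $F_0$, which is unramified at $p$.
Hence $H\cap K_0(\mu_{p^\infty})=K_0$ and $\mu_p\not\subset H$.

\emph{Step 1: auxiliary primes.}
Fix $k$, and let $F_k/K_0$ be the quadratic extension cut out by $\psi_k$.
Then $X_{F_k}=0$.
For $v\in S_0$, the map $\bar\beta$ gives a cocycle $b_{v,k}:\cD_v\to B_k$ that is unramified over $F_0$.
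If $v$ does not split in $F_k$, it is a coboundary, by the argument for \eqref{eq:van}.
If $v$ splits, it is an unramified homomorphism.
In that case let $w$ be the marked prime of $F_k$ above $v$, and let $\alpha_v\in(\Z_p\otimes F_k^\times)^-$ have divisor $w-jw$.

Put $H'=H(\mu_{p^{n_k}})$.
We have $H^1(\Gal(H'/F_k),\mu_{p^{n_k}})=0$, since a central element acts by a scalar that is not $1$ modulo $p$.
So the $\alpha_v$ remain independent modulo $p^{n_k}$-th powers in $H'$.
By Kummer theory and Chebotarev's theorem, there are infinitely many primes $s_k$ of $K_0$, with a prime $\mathfrak s$ of $F_k$ above $s_k$, such that
\begin{itemize}
\item $s_k$ splits completely in $F_k(\mu_{p^{n_k}})$,
\item $(-z_k,\delta_k)$ is a Frobenius element of $\mathfrak s$ in $H$, and
\item the $p^{n_k}$-th power residue symbols $(\alpha_v/\mathfrak s)$ take any prescribed values.
\end{itemize}

The minus part of the ray class group of $F_k$ modulo $s_k$, taken modulo $p^{n_k}$, is identified with $\mu_{p^{n_k}}$ by the power residue symbol at $\mathfrak s$.
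In it, the class of $w-jw$ is $(\alpha_v/\mathfrak s)^{\pm1}$, with a sign depending only on conventions.
A suitable choice of the symbols therefore gives a cocycle $\xi_k:\cG_{K_0}\to B_k$ with $\xi_k(\bj)=0$ and the following properties.
Over $F_0$, it is totally ramified at $s_k$ and unramified elsewhere.
Its restriction to each $v\in S_0$ is cohomologous to $b_{v,k}$.
We take the $s_k$ distinct, outside $S_0$, prime to $p$ and unramified in $F_0$.

Put $S^\sharp=S_0\cup\{s_k\}_k$, and let $\cN_{s_k}$ be the subgroup of index $p^{n_k}$ in $\cI_{s_k}$.
Then $\cD_{s_k}=\lrang{\iota_k}\times\varphi_k^{\hat\Z}$, where $\varphi_k$ lifts Frobenius and $\iota_k$ is the generator of inertia with $\xi_k(\iota_k)=\bar e_k$.
With respect to $S^\sharp$, Proposition \ref{prop:RW}(1) and the cocycles $\xi_k$ give $X(\bar\rho_0)=Z\oplus B$, and the canonical map is surjective.
By conjugating the marking we arrange the following.
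\begin{itemize}
\item For $v\in S_0$, the $B$-component of the canonical map on $\bar W_v$ is $\bar\beta\bmod Z$.
\item The universal cocycle sends $\iota_k$ to $(0,\bar e_k)$ and $\varphi_k$ to $(-z_k,\bar y_k)$, where $y_k\in M_0$ is some element of the $\psi_k$-eigenspace.
\end{itemize}

\emph{Step 2: a cyclic extension.}
Let $C=\lrang{\gamma}$ be cyclic of order $p^n>1$.
We take $n$ so large that $p^n$ and all $m_k=p^{n-n_k}$ kill $M_0$.
Let $\nu_C$ be the norm element, and put
\[
M^\sharp=Z[C]+\nu_CM_0\subset M_0[C].
\]
Let $\ev:M^\sharp\to M_0$ take the coefficient of $1\in C$.
Define $\co:M^\sharp\to Z\oplus B$ by $x+\nu_Cy\mapsto(\aug(x),\bar y)$, for $x\in Z[C]$ and $y\in M_0$.
This is well defined because $p^nZ=0$, and it identifies $M^\sharp_C$ with $Z\oplus B$.

We define local homomorphisms to $C\times\Delta$, and a map $\beta^\sharp:W^\sharp\to M^\sharp$ on the associated module.

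For $v\in S_0$ we keep the homomorphism $\bar\rho_0|_{\cG_v}$, so that $W_v^\sharp=\bar W_v[C]$.
Write $\bar W_v=Z_v\oplus\bar Rx_v$.
Put $y=\bar\beta(x_v)$, and let $(z,\bar y)$ be the image of $x_v$ under the canonical map.
We let $\beta^\sharp$ be the inclusion into $Z\cdot1$ on $Z_v$, and we put $\beta^\sharp(x_v)=\nu_Cy+\gamma z$.
Then $\ev\circ\beta^\sharp=\bar\beta$ on $\bar W_v$.

At $s_k$ we send $\iota_k\mapsto\gamma^{m_k}$ and $\varphi_k\mapsto\gamma\delta_k$.
We define $\beta^\sharp$ by the cocycle
\[
\iota_k\mapsto a=\nu_Ce_k-(1+\gamma+\dots+\gamma^{m_k-1})z_k,\qquad
\varphi_k\mapsto a'=\nu_Cy_k-z_k.
\]
This is a cocycle, for the norm of $\lrang{\gamma^{m_k}}$ kills $a$, and
\[
(\gamma\delta_k-1)a=-(\gamma^{m_k}-1)z_k=(\gamma^{m_k}-1)a'.
\]

By construction $\co\circ\beta^\sharp$ induces the canonical map to $Z\oplus B$.
Theorem \ref{thm:lift} gives an adapted CM homomorphism $\rho^\sharp:\cG_{K_0}\to C\times\Delta$ with these local restrictions.
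It also gives a surjection $X(\rho^\sharp)\to M^\sharp$ compatible with $\beta^\sharp$.
Let $F$ be the field of $\rho^\sharp$, and put $K=F^\Delta$.
For $v\in S_0$ the marked group $\cG_v$ lies in $\cG_K$, and it defines the prime $v'$.

\emph{Step 3: the class group.}
The composite $X(\rho^\sharp)\to M^\sharp\xrightarrow{\ev}M_0$ is $\Delta$-equivariant and surjective.
It kills the inertia groups at the primes above $v\in S_0$ that do not lie above $v'$, since these map into $\gamma^iZ$ with $\gamma^i\ne1$.
There is no inertia at $s_k$, because $\cN_{s_k}=\cI_{s_k}\cap\Ker\rho^\sharp$.
So we get a surjection $X(\bar\rho)\to M_0$ compatible with $\bar\beta$.
Since $\#X(\bar\rho)=\#Z\cdot\#X_F$, it remains to show that $X_F\simeq B$.

By Proposition \ref{prop:RW} we have $X_F=X(\rho^\sharp)/Z[C]$ and $(X_F)_C=B$.
The element $(\varphi_k^{m_k}\iota_k^{-1})^2$ of the abelian group $\cD_{s_k}$ lies in the kernel of $\rho^\sharp$.
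Its image in $X_F$ is fixed by $\gamma\delta_k$, hence by $\gamma$.
Its image in $B$ is $2m_k\bar y_k-2\bar e_k=-2\bar e_k$.
By Nakayama's lemma, $X_F$ is therefore generated by $C$-invariant elements.
Thus $X_F=(X_F)_C=B$.
\end{proof}

\subsection{Realization of the local data}

\begin{lem}\label{lem:seed}
Let $(D_i,I_i)$ be finitely many pairs in $G$, with $I_i\subset P$ normal in $D_i$, with $D_i/I_i$ cyclic, and with $j\notin D_i$.
Then there are $\bar\rho_0:\cG_{K_0}\to\Delta$ as in Proposition \ref{prop:base}, distinct primes $v_i$ of $K_0$, and lifts $\rho_i:\cG_{v_i}\to G$ of $\bar\rho_0|_{\cG_{v_i}}$ with image $D_i$ and inertia image $I_i$.
\end{lem}

\begin{proof}
Let $\varphi_i\in D_i$ lift a generator of $D_i/I_i$.

In case (ii) we take $K_0=\Q$ and $F_0=\Q(\mu_8)$, which has class number one.
The group $P$ is cyclic.
By Dirichlet's theorem there are distinct primes $v_i\nmid2p$ such that the Frobenius of $v_i$ in $\Delta$ is the image of $\varphi_i$, and $\varphi_ig\varphi_i^{-1}=g^{v_i}$ for $g\in P$.
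Send a generator of tame inertia to a generator of $I_i$, and send Frobenius to $\varphi_i$.

In case (i) we have $D_i\subset P$.
The prime $p$ splits in $\Q(\sqrt{1-p})$.
Counting reduced forms shows that the class number of this field is at most $x(x+1)/2$ with $x=\sqrt{4(p-1)/3}$, which is less than $p$.
Apply Theorem \ref{thm:lift} to this field over $\Q$, with the group $C_{p^{2b}}\times\{1,j\}$, the set $S=\{p\}$, and $M=0$.
At $p$ we take $\cN_p=\cI_p$ and an unramified homomorphism with image of order $p^b$.
Then $W$ is free, so we obtain a field $F_0$ that is unramified at $p$ and has $X_{F_0}=0$.

The field $K_0=F_0^+$ has $p^b$ primes above $p$.
Each of them splits in $F_0$, and its completion is unramified of degree $p^b$ over $\Q_p$.
For such a prime $v$, the maximal pro-$p$ quotient of $\cG_v$ is free of rank $p^b+1$ \cite[(7.5.11)]{NSW}.
It has a basis consisting of a Frobenius lift and $p^b$ elements that normally generate the inertia subgroup.
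For large $b$, we send the first to $\varphi_i$ and the others onto the set $I_i$, using a different prime for each $i$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Admissibility is necessary by \cite[Lemma 3.1 and Proposition 3.11]{GK3}.
Conversely, let $M\sim\bigoplus_i\omega^1({}_pA^-_{I_i,D_i})$.
By (F3) we may assume $j\notin D_i$.
Then the image of $D_i$ in $\Delta$ does not contain $j$, so it has order at most $2$.

We may also replace $I_i$ by $I_i\cap P$.
Indeed, $D_i/(I_i\cap P)$ embeds in $D_i/I_i\times\Delta$, so it is cyclic with the same $p$-part as $D_i/I_i$.
Moreover, $R\otimes_{\Z[D]}W_{I,D}$ represents the cocycles on the image of $D\times_{D/I}\hat\Z$ in $D\times\Z_p$.
This image is the fiber product over the $p$-part of $D/I$.
By (F2) and the injectivity of $\Phi$, the class of ${}_pA^-_{I,D}$ is therefore unchanged.

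Take $K_0$, $v_i$ and $\rho_i$ from Lemma \ref{lem:seed}, and put $\cN_{v_i}=\cI_{v_i}\cap\Ker\rho_i$.
The associated module is $W'=\bigoplus_iR\otimes_{\Z[D_i]}W_{I_i,D_i}$.
Lemma \ref{lem:pres} gives a surjection
\[
\beta:W'\oplus R^s\to M
\]
with projective kernel.
The map $(\Ker\beta)_P\to W'_P\oplus\bar R^s$ is an isomorphism after tensoring with $\Q$, and its source is torsion-free.
So $\Ker\beta_P$ is torsion-free, that is, $\beta_P$ is injective on the torsion submodule.

Apply Proposition \ref{prop:base} to the map $W'_P\to M_P$.
We obtain $K$, $\bar\rho$ and primes $v_i'$ such that $X(\bar\rho)\simeq M_P$, compatibly with $\beta_P$ on $W'_P$.
Let $x_1,\dots,x_s\in M_P$ be the images of the basis of $R^s$.
By Chebotarev's theorem there are further distinct primes $u_1,\dots,u_s$ of $K$, with markings, whose Frobenius elements in $M_P\rtimes\Delta$ are $(x_l,1)$.
Put $\cN_{u_l}=\cI_{u_l}$ and $\rho_{u_l}=1$.

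For the set $S$ of all $v_i'$ and $u_l$, we have $W=W'\oplus R^s$, and $\beta_P$ is the canonical map.
Theorem \ref{thm:lift} gives a CM $G$-extension $L/K$ with $\mu_p\not\subset L$ and $X(\rho)\simeq M$.
Since $W$ is torsion-free, $X(\rho)=X_L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
We use the lattices of \cite[Theorem 4.1]{GK3}, with $r=1$ or $r=2$.
Here $L_1^i$ has rank one with $C_r$ acting by the $i$-th power of a faithful character, and $L_2^{i+1}=\Omega(L_1^i)$.
By \cite[Theorem 4.2]{GK3},
\[
\Phi(\omega^{-1}(M))=\bigoplus_{i\in\Z/r\Z}(L_1^i)^{a_i}\oplus(L_2^{i+1})^{b_i}
\quad\text{with}\quad\sum_ia_i=\sum_ib_i.
\]
By \cite[Theorems 4.7 and 4.8]{GK3}, for these $r$ the module $M$ is admissible if and only if $a_i=b_i$ for all $i$.
This is automatic for $r=1$, and it is equivalent to $a_0=b_0$ for $r=2$.

The displayed lattice has the same Tate cohomology as $M$.
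The groups $H^1(\Gamma,L_1^i)$ and $\hat H^0(\Gamma,L_2^{i+1})$ vanish.
The group $H^1(\Gamma,L_2^{i+1})\simeq\hat H^0(\Gamma,L_1^i)$ has order $p$ for $i=0$ and is trivial otherwise.
Hence $\#\hat H^0(\Gamma,M)=p^{a_0}$ and $\#H^1(\Gamma,M)=p^{b_0}$.
Now apply Theorem \ref{thm:B}.
\end{proof}

\begin{rem}\label{rem:limit}
Let $\Gamma=C_p\rtimes C_r$, and let $N$ be a finite $\Z_p[C_r]$-module.
The module induced from $N$ to $\Gamma$ is c.t., hence admissible.
If it is isomorphic to $X_L$ with $\mu_p\not\subset L$, then $X_F\simeq N$ for $F=L^{C_p}$, by the second half of the proof of Theorem \ref{thm:D}.
So Theorem \ref{thm:B} for $\Gamma$ would imply that every $N$ is the minus $p$-class group of a CM extension with group $C_r\times\{1,j\}$.
This is an existence problem of Cohen--Lenstra--Martinet type for a group of order prime to $p$.
Proposition \ref{prop:base} solves it for $r\le2$, but we have not solved it for $r\ge3$.
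\end{rem}

\end{document}
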